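\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\T{\mathbb{T}}
\def\W{\mathcal{W}}
\def\F{\mathrm{F}}
\def\eps{\varepsilon}
\def\comp{\mathrm{comp}}
\def\Var{\operatorname{Var}}
\def\Law{\operatorname{Law}}
\def\Sym{\operatorname{Sym}}

\title{The complexity of testing across the statistical-to-computational gap in tensor central limit theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De and Kunisky~(2026) found a statistical-to-computational gap in the central limit theorem (CLT) for rank-one tensors diluted with Gaussian noise: brute-force search tells the sum from a Gaussian, while polynomials of degree up to a small power of the dimension do not.
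We determine how hard testing is throughout this gap.
For $r$ summands of order $p\ge3$ in dimension $n$ at dilution level $c$, the critical degree is $D_*=(r/(c^2n^{p/2}))^{2/(p-2)}$, up to logarithmic factors for subgaussian entries, and a test running in time $\exp(\widetilde O(D_*))$ succeeds.
We then pass from polynomials to arbitrary algorithms, by a reduction from tensor PCA with a single spike.
Under the tensor PCA conjecture, the best advantage of a polynomial-time test is $(1+o(1))(2\Phi(\sigma/2)-1)$, where $\sigma$ is an explicit norm of the third and fourth cumulants. Conversely, this statement implies the conjecture.
Beyond the gap, the same formula gives the total variation distance unconditionally.
\end{abstract}

\tableofcontents

\section{Introduction}

A normalized sum of $r$ independent, centered, isotropic random vectors in $\R^N$ approaches a standard Gaussian as $r\to\infty$.
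When $N$ grows too, one may ask how large $r$ must be before no test can tell the two apart, or before no \emph{efficient} test can.
For Wishart matrices the answers agree~\cite{BDER}.
Kunisky, Moore, and Wein~\cite{KMW} suggested that they might differ for the Wishart tensors of Mikulincer~\cite{Mik}.
De and Kunisky~\cite{DK} showed that they agree there as well for Gaussian vectors, but that a gap opens once Gaussian noise is mixed into the summands.
That gap is our subject.

\subsection{The gap in the diluted tensor CLT}

In the model of \cite{DK}, each summand is $c$ times the off-diagonal part of $v^{\otimes p}$ plus Gaussian noise of variance $1-c^2$, where $v\in\R^n$ has i.i.d.\ entries.
Polynomials of degree four detect non-Gaussianity when $r\ll r_{\comp}$, a scale recalled in \eqref{eq:rcomp}, and a search over $\exp(O(n))$ directions does so when $r\ll c^2n^{p-1}$.
In between, \cite[Theorem~2.9 and Corollary~2.14]{DK} rule out polynomials of degree up to a constant times $(r/r_{\comp})^{1/\gamma}$, for a constant $\gamma\ge6p$.

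This leaves two questions.
First, what degree, or running time, is really needed?
For $p=3$, Gaussian entries, $c=n^{-2/3}$, and $r=n^{1/2}$, the example given in \cite{DK}, the lower bound is degree $n^{1/108}$ and the upper bound is time $\exp(O(n))$.
Second, does the CLT hold for all efficient tests above $r_{\comp}$, and not only for polynomials?

\subsection{Summary of contributions}

We answer the first question with matching bounds (Theorems~\ref{thm:lower} and~\ref{thm:upper}).
In the example above, the critical degree is of order $n^{2/3}$.
The transition at $r_{\comp}$ is abrupt: the degree jumps there from four to at least order $\min\{r^{1/(p-2)},n\}$.

We answer the second question by showing that it is equivalent to a standard conjecture.
If tensor PCA is hard, then so is the CLT testing problem above $r_{\comp}$, and the best advantage of an efficient test can be computed exactly (Theorem~\ref{thm:main}).
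The reduction also preserves subexponential running times.
The hypothesis cannot be dropped, since it follows from the conclusion (Proposition~\ref{prop:converse}).
A by-product is the statistical threshold up to a constant factor for subgaussian entries (Theorem~\ref{thm:tv}); \cite[Theorem~2.13]{DK} treats Gaussian entries and loses a factor $n^{\delta}$.

\subsection{Related work}

For tensor PCA~\cite{MR}, which has one spike, the tradeoff between degree and signal strength is due to Kunisky, Wein, and Bandeira~\cite[Theorem~3.3]{KWB}.
For an orthogonally invariant, undiluted CLT model, \cite{KMW} give lower bounds up to degree of order $\sqrt n$.
Our upper bound adapts the spectral certificates of \cite{BGL,RRS,WEM}, and we claim no novelty for the certificate itself; see \cite{SH} for a sharp analysis in the related $k$XOR problem.

Our reduction builds on hardness amplification for planted clique.
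Hirahara and Shimizu~\cite{HS} amplify hardness by random self-reductions.
Nagda and Raghavendra~\cite{NR} show that low-degree polynomials are optimal distinguishers under the planted clique hypothesis. We borrow their idea of removing the low-degree part of a test and then applying a noise operator.
Nagda and Wein~\cite{NW} study the passage from weak to strong testing in Gaussian models, and Moitra and Wein~\cite{MW} obtain exact error rates for efficient tests from a strengthened low-degree conjecture.
The ingredients we add are a self-reduction for an arbitrary i.i.d.\ prior and the passage from one spike to polynomially many.
On the statistical side, R\'acz and Richey~\cite{RR} found the limiting total variation profile for Wishart matrices, and Chen, Handschy, and Lerman~\cite{CHL} located the threshold for several spikes against a null whose variance is not matched.

\subsection{AI methodology}

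This paper, including its proofs, was produced by an AI system. The proofs have not been independently verified.

\section{Main results}

\subsection{Formal setup}

Fix $p\ge3$ and a law $\nu$ on $\R$ with mean zero, variance one, and finite moments of all orders.
This is weaker than the moment condition of \cite{DK}.
Let $N=\binom np$. For $v\in\R^n$, let $X(v)\in\R^N$ have entries $\prod_{i\in I}v_i$, indexed by the $p$-subsets $I$ of $[n]$.
We write $X=X(v)$ when $v\sim\nu^{\otimes n}$, and $G$ for an independent standard Gaussian vector in $\R^N$.

\begin{definition}[Diluted tensor CLT]
Let $r=r(n)\in\mathbb N$ and $c=c(n)\in(0,1]$, with $r,1/c\le n^{O(1)}$, and put $\lambda=c/\sqrt r$.
With $v^{(a)}\sim\nu^{\otimes n}$ independent, the two hypotheses for the observation $Y$ are
\[
\Q=\mathcal N(0,I_N),\qquad
\P=\Law\Big(\lambda\sum_{a=1}^rX(v^{(a)})+\sqrt{1-c^2}\,G\Big).
\]
\end{definition}

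A $\{0,1\}$-valued test $f$ has \emph{advantage} $|\E_\P f-\E_\Q f|$, and achieves \emph{strong detection} if $\E_\P f\to1$ and $\E_\Q f\to0$.
A statistic $f$ achieves \emph{strong separation} if $\Var_\P f+\Var_\Q f=o((\E_\P f-\E_\Q f)^2)$.
We write $\chi^2_{\le D}$ for the supremum of $(\E_\P f)^2/\E_\Q f^2$ over nonzero polynomials of degree at most $D$ with $\E_\Q f=0$.
If it is bounded, no such polynomial achieves strong separation.

Let $\kappa_m$ be the $m$th cumulant tensor of $X$. Our results are stated in terms of
\[
\sigma^2=\frac{c^6\|\kappa_3\|_\F^2}{6r}+\frac{c^8\|\kappa_4\|_\F^2}{24r^2},\qquad
R=\frac{r}{c^2n^{p/2}}=\frac1{\lambda^2n^{p/2}},\qquad
D_*=R^{2/(p-2)}.
\]
The proof of \cite[Theorem~5.11]{DK}, in a step that uses only four moments of $\nu$, shows that $\sigma^2=\chi^2_{\le4}$, that $\|\kappa_3\|_\F\lesssim n^{3p/4}$ and $\|\kappa_4\|_\F\asymp n^p$, and that $\sigma$ is bounded (tends to zero) exactly when $r\gtrsim r_{\comp}$ (respectively $r\gg r_{\comp}$). Here
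\begin{equation}\label{eq:rcomp}
r_{\comp}=\max\{c^6n^{\lfloor 3p/2\rfloor},\,c^4n^p\},
\end{equation}
with the first term omitted if $p$ is odd and $\nu$ has third moment zero.
The lower bound on $\|\kappa_4\|_\F$ has a constant depending only on $p$. In particular,
\begin{equation}\label{eq:sigma}
rR^{-2}\le C_p\sigma,\qquad \sigma\lesssim r(R^{-3/2}+R^{-2}).
\end{equation}
Note that $D_*=n$ exactly when $r=c^2n^{p-1}$.

\subsection{The critical degree}

\begin{theorem}[Low-degree lower bound]\label{thm:lower}
Suppose $\sigma\le\sigma_0$ for a constant $\sigma_0$.
\begin{enumerate}
\item If $\nu$ is subgaussian, there are constants $\eps_0,C>0$ such that $\chi^2_{\le D}\le C\sigma^2$ for all $D\le\eps_0\min\{D_*,n\}$.
\item For any $\nu$ and fixed $\eps>0$, no polynomials of degree at most $n^{-\eps}\min\{D_*,n\}$ achieve strong separation.
\end{enumerate}
\end{theorem}

\begin{theorem}[Matching upper bound]\label{thm:upper}
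There are constants $\eps_0,C>0$ with the following property.
Suppose $1\le D_*\le\eps_0n$, and put $D=CD_*\log^3(en/D_*)$.
Then thresholding a polynomial of degree at most $D$, computable in time $e^{O(D)}$, achieves strong detection, and $\chi^2_{\le D}\to\infty$.
If $\nu$ is Gaussian and $D_*\to\infty$, then already $\chi^2_{\le CD_*}\to\infty$.
\end{theorem}

\subsection{All efficient tests}

For a nondecreasing function $T\ge1$, a \emph{time-$T$ test} is a randomized, possibly nonuniform algorithm running in time $T(n)n^{O(1)}$, with real arithmetic and access to samples from $\nu$ and $\mathcal N(0,1)$.
Our reductions need no advice other than the parameters of the model.

\begin{definition}[Hardness of tensor PCA]
Let $\T_{n,\theta}=\Law(\theta X+G)$.
For $b>0$, tensor PCA is \emph{$(T,b)$-hard} if no time-$T$ test achieves strong detection between $\T_{n,\theta}$ and $\Q$ at $\theta^2=n^{-p/2-b}$ along any infinite set of $n$.
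The \emph{tensor PCA conjecture}, for the given $p$ and $\nu$, asserts $(1,b)$-hardness for every $b>0$.
Its \emph{subexponential form} asserts $(\exp(n^\delta),b)$-hardness whenever $0<\delta<\min\{1,2b/(p-2)\}$.
\end{definition}

See \cite{KWB,WEM} for evidence.
The conjecture is usually stated with the diagonal entries also observed, and that version implies this one.
Let $H_\alpha$ be the Hermite polynomials, $\kappa_\alpha$ the cumulants of $X$ indexed by multi-indices, and $\Phi$ the Gaussian distribution function. Put
\[
S(Y)=\frac r\sigma\sum_{|\alpha|\in\{3,4\}}\frac{\lambda^{|\alpha|}\kappa_\alpha}{\alpha!}H_\alpha(Y).
\]

\begin{theorem}[Computational CLT]\label{thm:main}
Suppose $c\le c_0$ for a constant $c_0<1$, and $\sigma=O(1)$.
Suppose that tensor PCA is $(T,b)$-hard and that $R\ge n^{b'}$ for a constant $b'>b$.
Then every time-$T$ test has advantage at most
\begin{equation}\label{eq:profile}
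(1+o(1))\big(2\Phi(\sigma/2)-1\big),
\end{equation}
and the polynomial-time test $\mathbf 1\{S>\sigma/2\}$ attains \eqref{eq:profile}.
\end{theorem}

By \eqref{eq:sigma}, $R\ge n^{\Omega(1)}$ holds automatically when $\sigma=O(1)$ and $r\ge n^{\Omega(1)}$.
For such $r$, the conjecture therefore makes $r_{\comp}$ the threshold for all polynomial-time tests, and \eqref{eq:profile} describes the critical window $r\asymp r_{\comp}$.
There are two converses.

\begin{proposition}[Converses]\label{prop:converse}
\leavevmode
\begin{enumerate}
\item If the bound \eqref{eq:profile} holds for all polynomial-time tests whenever $c\le1/2$, $\sigma=O(1)$, and $R\ge n^{\Omega(1)}$, then the tensor PCA conjecture is true.
\item Suppose $r\to\infty$ and, for some fixed $\eps>0$, a time-$T$ algorithm given $\lambda X(v)+G$ finds a unit vector $\hat v$ with $|\langle\hat v,v\rangle|\ge\eps\sqrt n$ with probability $1-o(1)$.
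Then a time-$T$ test achieves strong detection between $\P$ and $\Q$.
\end{enumerate}
\end{proposition}

Past the other end of the gap, no conjecture is needed.

\begin{theorem}[Statistical CLT]\label{thm:tv}
Let $\nu$ be subgaussian, $c\le c_0<1$, and $\sigma=O(1)$.
There is $C=C(p,\nu,c_0)$ such that, if $r\ge Cc^2n^{p-1}$, then $d_{\mathrm{TV}}(\P,\Q)$ equals \eqref{eq:profile}.
\end{theorem}

On the polynomial scale, Theorems~\ref{thm:lower}, \ref{thm:upper}, and~\ref{thm:main} give the following sharp form of \cite[Corollary~2.14]{DK}.

\begin{corollary}[Complexity across the gap]
Let $c=n^{-\alpha}$ and $r=\lfloor n^\beta\rfloor$, where $\alpha>0$, $0<\beta<p-1-2\alpha$, and $r\gg r_{\comp}$.
Then $\delta=(2\beta+4\alpha-p)/(p-2)$ lies in $(0,1)$, and for every $\eps>0$:
\begin{enumerate}
\item A test running in time $\exp(O(n^\delta\log^3n))$ achieves strong detection.
\item No polynomials of degree $n^{\delta-\eps}$ achieve strong separation.
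\item Under the tensor PCA conjecture, all polynomial-time tests have advantage $O(\sigma)=o(1)$. Under its subexponential form, so do all tests running in time $\exp(n^{\delta-\eps})$.
\end{enumerate}
\end{corollary}

We do not determine the best constant in Theorem~\ref{thm:tv}, nor remove the logarithms in Theorem~\ref{thm:upper} for general $\nu$.
Theorems~\ref{thm:main} and~\ref{thm:tv} do need some noise: for $c=1$ and Rademacher entries, $Y$ lies on a lattice.

\section{Notation}

We write $|\cdot|$ for the Euclidean norm, $\langle z,z'\rangle=\sum_Iz_Iz'_I$ for the bilinear pairing (also on $\mathbb C^N$), $\gamma_s=\mathcal N(0,sI_N)$, and $(r)_j=r(r-1)\cdots(r-j+1)$.
Constants $C$ may change from line to line and do not depend on $n$, $r$, or $c$.
Throughout, $n$ is large.

For a power series $q=\sum_\alpha a_\alpha z^\alpha/\alpha!$ in $z\in\mathbb C^N$, let $q_m$ be its part of degree $m$ and $q_{\le D}$ its truncation. As in \cite{DK}, put $\|q\|^2=\sum_\alpha|a_\alpha|^2/\alpha!$.
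For a polynomial, $\|q\|^2=\E|q(Z)|^2$ with $Z$ a standard complex Gaussian vector.
If $q$ is homogeneous with real coefficients, also $\|q\|^2=q(\nabla)q$.
The map $\W:z^\alpha\mapsto H_\alpha$ is an isometry into $L^2(\Q)$.
Since symmetrizing a tensor does not increase its Frobenius norm, homogeneous polynomials of total degree $d$ satisfy
\begin{equation}\label{eq:generic}
\|q^{(1)}\cdots q^{(k)}\|\le k^{d/2}\|q^{(1)}\|\cdots\|q^{(k)}\|.
\end{equation}

\section{Estimates for generating functions}

\subsection{The series of one summand}

Let $\phi(z)=\E e^{\langle z,X\rangle}$, as a formal series, and let $\xi=X+\mathrm iG$. Define $h$ by
\[
1+h(z)=\phi(\lambda z)e^{-\lambda^2\langle z,z\rangle/2},\qquad\text{so that}\qquad
h_m(z)=\frac{\lambda^m}{m!}\E\langle z,\xi\rangle^m\quad(m\ge1).
\]
Then $h_1=h_2=0$, and $h_m=\lambda^m\langle\kappa_m,z^{\otimes m}\rangle/m!$ for $m=3,4$.
Thus $F=r(h_3+h_4)$ has $\|F\|=\sigma$ and $\W F=\sigma S$.
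The identity \cite[Theorem~4.7]{DK}, which expresses $1+\chi^2_{\le D}$ as the squared truncated norm of the ratio of moment generating functions, reads
\begin{equation}\label{eq:chi}
1+\chi^2_{\le D}=\big\|\big((1+h)^r\big)_{\le D}\big\|^2 .
\end{equation}
We will use two elementary bounds, where $X'$ is an independent copy of $X$:
\begin{equation}\label{eq:fixed}
\|\phi(\theta\,\cdot)_m\|^2=\frac{\theta^{2m}}{m!}\E\langle X,X'\rangle^m\le C_m(\theta^2n^{p/2})^m,\qquad
\big\|\big(e^{\theta^2\langle z,z\rangle/2}\big)_m\big\|^2\le(\theta^2n^{p/2})^m.
\end{equation}
The first holds because a nonzero term of $\E\langle X,X'\rangle^m$ uses each of its indices at least twice.
For the second, the squared norm in degree $m=2j$ is $\theta^{4j}\binom{N/2+j-1}{j}\le(\theta^4N)^j$.

\subsection{Products of homogeneous parts}

For $B\ge1$, call $\nu$ \emph{$B$-subgaussian} if $\E\psi(v_1)\le\E\psi(Bg)$ for all convex $\psi$, where $g\sim\mathcal N(0,1)$.
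Every centered subgaussian law has this property for some $B$, as one sees by comparing $\E(\pm v_1-t)_+$ with $\E(Bg-t)_+$ for $t\ge0$.
A centered law on $[-B,B]$ is $2B$-subgaussian.
In this section constants depend only on $p$, except in Lemma~\ref{lem:wick}.

\begin{lemma}[Moment bounds]\label{lem:moments}
Let $\nu$ be $B$-subgaussian and let $\xi_1,\dots,\xi_k$ be independent copies of $\xi$.
For $z\in\mathbb C^N$, $w\in\mathbb C^k$, $m\ge1$, and $1\le d\le n$,
\[
\|\langle z,\xi\rangle\|_{L^m}\le CB^pm^{p/2}|z|,\qquad
\Big\|\,\Big|\sum_aw_a\xi_a\Big|\,\Big\|_{L^d}\le CB^pn^{p/2}|w|.
\]
The same bounds hold with $X$ in place of $\xi$.
\end{lemma}

\begin{proof}
Both bounds are standard for $G$, so consider $X$. We may take $z,w$ real and $d\ge2$.
Since $X(v)$ is affine in each $v_i$, we can replace the coordinates one at a time by $B$ times standard Gaussians.
It thus suffices to treat Gaussian vectors, with $B=1$.
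The first bound is then Gaussian hypercontractivity.

For the second, let $J\subseteq[n]$ be uniformly random and let $\Pi_J$ project onto the entries $I$ with $|I\cap J|=1$.
The mean of $\Pi_J$ is $p2^{-p}$ times the identity, so it suffices to bound, for fixed $J$,
\[
\Pi_J\sum_aw_aX(g^{(a)})=\sum_aw_a\,g^{(a)}_J\otimes y_a .
\]
Here $y_a$ depends only on the coordinates of $g^{(a)}$ outside $J$, and $|y_a|\le|g^{(a)}|^{p-1}$.
Given the $y_a$, the squared norm is a combination of $\chi^2_{|J|}$ variables with nonnegative weights summing to $\sum_aw_a^2|y_a|^2$.
Two applications of Minkowski's inequality in $L^{d/2}$, together with $d\le n$, bound its $L^{d/2}$ norm by $Cn\cdot Cn^{p-1}|w|^2$.
\end{proof}

The next estimate takes the place of the count of hypergraph shapes in \cite{DK}.

\begin{lemma}[Product bound]\label{lem:product}
Let $\nu$ be $B$-subgaussian, and let $m_1,\dots,m_k\ge1$ have sum $d\le n$. Then
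\[
\|h_{m_1}\cdots h_{m_k}\|\le\prod_{a=1}^k\Big(CB^{2p}\,\frac{m_a^{(p-3)/2}d^{1/2}}R\Big)^{m_a/2}.
\]
\end{lemma}

\begin{proof}
Put $q=\prod_ah_{m_a}$. Then $q(\nabla)=\lambda^d\,\E\prod_a\langle\xi_a,\nabla\rangle^{m_a}/m_a!$.
By Taylor's formula, $\|q\|^2=q(\nabla)q$ is $\lambda^d$ times the coefficient of $\prod_aw_a^{m_a}$ in $\E\,q(\sum_aw_a\xi_a)$.
Cauchy's estimate on the torus $|w_a|=\sqrt{m_a}$, where $|w|=\sqrt d$, gives
\[
\|q\|^2\le\lambda^d\prod_am_a^{-m_a/2}\cdot\sup_w\E\Big|q\Big(\sum_aw_a\xi_a\Big)\Big|.
\]
The first bound of Lemma~\ref{lem:moments} gives $|h_m(z)|\le(CB^p\lambda m^{p/2-1}|z|)^m$ for all $z$.
By the second, the supremum is then at most $\prod_a(CB^{2p}\lambda m_a^{p/2-1}n^{p/2}d^{1/2})^{m_a}$.
\end{proof}

\subsection{The cubic and quartic parts}

A \emph{flattening} of a tensor is the matrix obtained by splitting its indices into two nonempty groups.

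\begin{lemma}[Flattenings and powers]\label{lem:flat}
Let $m\in\{3,4\}$. Every flattening of $\kappa_m$ has operator norm at most $Cn^{-1/2}\|\kappa_m\|_\F$.
If $\nu$ is $B$-subgaussian and $1\le i\le nB^{-8p}$, then
\[
\|h_m^i\|^{1/i}\le C\|h_m\|\big(i^{1/2}+i^{3/2}n^{-1/2}\big).
\]
\end{lemma}

\begin{proof}
Permutations of $[n]$ have boundedly many orbits on tuples $(I_1,\dots,I_m)$.
The tensor $\kappa_m$ is constant on each orbit and, by independence, vanishes unless the hypergraph with these edges is connected.
Consider a connected orbit with $s$ vertices. Its indicator has squared Frobenius norm of order $n^s$.
If the row edges cover $s_1$ vertices and the column edges cover $s_2$, then $s_1+s_2\ge s+1$.
Rows have $O(n^{s-s_1})$ nonzero entries and columns have $O(n^{s-s_2})$, so the Schur test bounds the squared operator norm by $Cn^{s-1}$.
Summing over orbits proves the first claim.

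For a partition $\mathcal J$ of $[m]$, let $\|\kappa_m\|_{\mathcal J}$ be the supremum of $\langle\kappa_m,\bigotimes_{J\in\mathcal J}x_J\rangle$ over tensors $x_J$ of unit Frobenius norm.
Lata\l a's moment inequality~\cite{Lat} gives
\[
\|h_m^i\|^{1/i}=\|h_m(Z)\|_{L^{2i}}\le C\lambda^m\sum_{\mathcal J}i^{|\mathcal J|/2}\|\kappa_m\|_{\mathcal J}.
\]
(Apply the form in \cite[Theorem~1.3]{AW} to the real and imaginary parts of $h_m(Z)$, whose derivatives of order below $m$ have mean zero.)
One block gives the Frobenius norm, and two or three blocks are controlled by a flattening.
For four blocks, Lemma~\ref{lem:moments} and H\"older's inequality give $\|\kappa_4\|_{\mathcal J}\le CB^{4p}$, and $i^2B^{4p}\le i^{3/2}n^{1/2}\le Ci^{3/2}n^{-1/2}\|\kappa_4\|_\F$.
\end{proof}

The next lemma is the contraction argument familiar from the fourth moment theorem~\cite{NP}.

\begin{lemma}[Asymptotic normality]\label{lem:wick}
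For each fixed $j$, $\sigma^{-j}\W(F^j)-H_j(S)\to0$ in $L^2(\Q)$.
Under $\Q$, $S$ converges to $\mathcal N(0,1)$ in law and in all moments.
\end{lemma}

\begin{proof}
Put $u=F/\sigma$. Its two coefficient tensors have Frobenius norm $O(1)$, and flattenings of norm $O(n^{-1/2})$ by Lemma~\ref{lem:flat}.
The Hermite product formula says that
\[
S\cdot\W(u^j)=\W\Big(\sum_\alpha\partial^\alpha u\,\partial^\alpha(u^j)/\alpha!\Big).
\]
This is a bounded number of terms, in each of which the tensor from the first factor is contracted with some of the other $j$.
The terms without contractions give $u^{j+1}$.
Those in which two tensors of equal order are fully contracted give $j\|u\|^2u^{j-1}=ju^{j-1}$.
Every other term contains a contraction of two tensors that is partial for at least one of them, and so has Frobenius norm $O(n^{-1/2})$. Further contractions preserve this bound by Cauchy--Schwarz.
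Hence $\W(u^{j+1})=S\,\W(u^j)-j\W(u^{j-1})+o_{L^2}(1)$.
This is the Hermite recursion, and the first claim follows by induction, using hypercontractivity to multiply the errors by $S$.
Taking means gives $\E_\Q H_j(S)\to0$ for all $j\ge1$, which is the second claim.
\end{proof}

\section{Proofs of main results}

\subsection{Low-degree lower bound: Proof of Theorem~\ref{thm:lower}}

We prove that if $\nu$ is $B$-subgaussian, then
\begin{equation}\label{eq:B}
\chi^2_{\le D}\le C\sigma^2\quad\text{for }D\le\eps_0B^{-20p}\min\{D_*,n\},
\end{equation}
with $\eps_0$ and $C$ depending only on $p$ and $\sigma_0$. This contains the first part.

Expand $(1+h_3+h_4+\sum_{m\ge5}h_m)^r$ by the multinomial theorem, and apply \eqref{eq:generic} with three factors.
By \eqref{eq:chi}, $(\chi^2_{\le D})^{1/2}\le\Sigma_3\Sigma_4\Sigma_5-1$, where
\[
\Sigma_m=\sum_{i=0}^D\frac{(9r)^i}{i!}\|h_m^i\|\quad(m=3,4),\qquad
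\Sigma_5=\sum_{k\ge0}\frac{r^k}{k!}\sum_{\substack{m_1,\dots,m_k\ge5\\ d=\sum m_a\le D}}3^{d/2}\|h_{m_1}\cdots h_{m_k}\|.
\]
Since $r\|h_m\|\le\sigma$ and $i!\ge(i/e)^i$, Lemma~\ref{lem:flat} gives, for small $\eps_0$ and $m=3,4$,
\[
\Sigma_m\le1+\sum_{i\ge1}\big(C\sigma(i^{-1/2}+\eps_0^{1/2})\big)^i\le1+C\sigma .
\]

For $\Sigma_5$, Lemma~\ref{lem:product} bounds each term of the inner sum by $\prod_ax_a^{m_a/2}$, where $x_a=CB^{2p}m_a^{(p-3)/2}d^{1/2}/R$.
Because $p\ge3$ and $m_a,d\le D$,
\[
x_a\le\eta^2:=CB^{2p}(D/D_*)^{(p-2)/2},\qquad\text{and}\qquad \eta\le C\eps_0^{1/4}B^{-4p}.
\]
We spend two powers of $x_a$ to absorb the factor $r$. By \eqref{eq:sigma},
\[
r\,x_a^{m_a/2}\le r\,x_a^2\,\eta^{m_a-4}\le CB^{4p}\sigma\,d\,m_a^{p-3}\eta^{m_a-4}.
\]
The $k$ resulting factors of $d$ are absorbed by $d^k/k!\le e^d=\prod_ae^{m_a}$. Therefore
\[
\Sigma_5\le\sum_{k\ge0}\Big(CB^{4p}\sigma\sum_{m\ge5}m^{p-3}e^m\eta^{m-4}\Big)^k\le\sum_{k\ge0}(C\eps_0^{1/4}\sigma)^k\le1+C\sigma .
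\]
This proves \eqref{eq:B}.

For the second part, we may assume that $\nu$ has unbounded support.
Fix a bounded open interval $J$ containing five points of the support, and let $B=n^{\eps/(21p)}$.
The moment matrix of $\nu|_J$ through degree four is invertible, so there is a quartic polynomial $q$ with
$\int_Jx^jq\,d\nu=\int_{|x|>B}x^j\,d\nu$ for $0\le j\le4$, and $\sup_J|q|=n^{-\omega(1)}$.
Then $d\nu'=(\mathbf 1_{[-B,B]}+q\mathbf 1_J)\,d\nu$ is a $2B$-subgaussian probability law with the same first four moments as $\nu$, and hence the same $\sigma$.
The corresponding alternative $\P'$ satisfies \eqref{eq:B} with $2B$ in place of $B$. Moreover $\P'\le2\P$, since $nr\le n^{O(1)}$.
So every $f$ of the stated degree with $\E_\Q f=0$ obeys
\[
|\E_\P f|\le|\E_{\P'}f|+\E_{\P'}|f-\E_\P f|\le C\sqrt{\Var_\Q f}+2\sqrt{\Var_\P f}.\qed
\]

\subsection{Spectral upper bound: Proof of Theorem~\ref{thm:upper}}

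We replace the search over directions in \cite[Theorem~2.11]{DK} by a spectral certificate. For a large constant $C_1$, put
\[
\ell=\lceil C_1D_*\log^2(en/D_*)\rceil,\qquad L=\lceil\ell\log(2en/\ell)\rceil,\qquad k=\lfloor p/2\rfloor .
\]
If $\eps_0$ is small, then $p\le\ell\le n$ and $\log n\le L\le2n$. Also $4L\le D$ for a suitable $C$, $\dim\Sym^\ell(\R^n)\le e^L$, and
\begin{equation}\label{eq:signal}
\lambda^2n^p=(n/\ell)^{p/2}\ell\,(\ell/D_*)^{(p-2)/2}\ge\tfrac12\sqrt{C_1}\,(n/\ell)^{p/2}L .
\end{equation}

\paragraph{The matrix.}
Let $\Pi$ project $(\R^n)^{\otimes\ell}$ onto $\Sym^\ell(\R^n)$.
Given an array $y$ indexed by increasing $2k$-tuples, let $M(y)$ be the $n^k\times n^k$ matrix that has these entries, with each tuple split in half, and zeros elsewhere.
Let $K(y)$ be the symmetric part of $\Pi(M(y)\otimes I)\Pi$, acting on $\Sym^\ell(\R^n)$.
For a unit vector $u$ and $\psi=u^{\otimes\ell}$, we have $\langle\psi,K(y)\psi\rangle=\sum_Iy_I\prod_{i\in I}u_i$.

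Suppose the entries of $y$ are independent, each standard Gaussian or zero.
With $E_{IJ}$ the matrix units, $\sum_{I,J}(E_{IJ}\otimes I)\Pi(E_{JI}\otimes I)$ is the identity tensored with the partial trace of $\Pi$ over $k$ factors.
That partial trace is a projection times $\dim\Sym^\ell/\dim\Sym^{\ell-k}$.
Using $(A+A^\top)^2\preceq2(AA^\top+A^\top A)$, we get $\E K(y)^2\preceq VI$ with $V=(4n/\ell)^k$.

For even $p$, put $\mathsf K=K(Y)$ and $\Lambda=\sqrt{VL}$.
For odd $p$, let $Y_i$ collect the entries $Y_I$ with $\min I=i$, indexed by $I\setminus\{i\}$, and put
\[
W_i=K(Y_i)\otimes K(Y_i),\qquad \mathsf K=\sum_{i=1}^n(W_i-\E_\Q W_i),\qquad\Lambda=V\sqrt{nL}.
\]
Our statistic is $f=\operatorname{tr}\mathsf K^{2L}\ge0$. It has degree at most $4L$ and can be computed in the monomial basis in time $e^{O(L)}$.

\paragraph{Under the null.}
We claim that $\Q[\|\mathsf K\|\ge s\Lambda]\le2e^{2L-sL/C}$ for $s\ge1$.
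For even $p$ this is the tail bound for matrix Gaussian series \cite[Theorem~4.1]{Tropp}.
For odd $p$, consider a product of $2j$ factors $K(Y_i)\otimes I$ or $I\otimes K(Y_i)$, with deterministic matrices in between, and expand its mean by Wick's formula.
As in \cite{Buc}, each pairing is a product of those deterministic matrices with $2j$ row or column block operators of norm at most $\sqrt V$.
Hence $\|\E W_i\|\le V$ and $\|\E(W_i-\E W_i)^j\|\le2^j(2j-1)!!\,V^j\le j!\,(4V)^j$.
The $W_i$ are independent, so the subexponential matrix Bernstein inequality \cite[Theorem~6.2]{Tropp} gives
\[
\Q[\|\mathsf K\|\ge t]\le2e^{2L}\exp\Big(-\frac{t^2}{C(nV^2+Vt)}\Big).
\]
Since $L\le2n$, the claim follows. Integrating it gives $\|f\|_{L^2(\Q)}\le(C_2\Lambda)^{2L}$, with $C_2$ independent of $C_1$.

\paragraph{Under the alternative.}
Take $u=v^{(1)}/|v^{(1)}|$.
By the law of large numbers, the first summand contributes $(1+o(1))\lambda n^{p/2}/p!$ to $\langle Y,X(u)\rangle$, in probability.
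Given $v^{(1)}$, the rest is centered with variance at most one.
For even $p$, $\|\mathsf K\|\ge\langle Y,X(u)\rangle$ and $\Lambda^2\le C(n/\ell)^{p/2}L$.
For odd $p$, testing against $\psi\otimes\psi$ and using Cauchy--Schwarz gives
\[
\|\mathsf K\|\ge\sum_i\langle\psi,K(Y_i)\psi\rangle^2-n\ge\langle Y,X(u)\rangle^2-n,
\]
while $\Lambda+n\le C(n/\ell)^{p/2}L$.
In both cases \eqref{eq:signal} shows that, for large $C_1$, $\|\mathsf K\|\ge2C_2\Lambda$ with probability $1-o(1)$.
On this event $f\ge4^L(C_2\Lambda)^{2L}$.
So thresholding $f$ at $2^L(C_2\Lambda)^{2L}$ achieves strong detection, and $\E_\P f/\|f\|_{L^2(\Q)}\to\infty$.

\paragraph{Gaussian entries.}
Here the cumulants of $X$ count connected pairings, so $\log(1+h)$ has nonnegative coefficients. By \eqref{eq:chi}, $1+\chi^2_{\le m}\ge\|(1+h)_{\le m}\|^2$.
Let $m\le n/p$ be even, and fix $p$ disjoint subsets of $[n]$ of size $\lfloor n/p\rfloor$.
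In $\E\langle X,X'\rangle^m=\sum(\E X_{I_1}\cdots X_{I_m})^2$, keep the tuples in which every $I_j$ meets each subset once and every index used appears exactly twice.
There are $((m-1)!!\,(\lfloor n/p\rfloor)_{m/2})^p\ge(nm/C)^{pm/2}$ of them.
Hence $\|\phi(\lambda\,\cdot)_m\|^2\ge((m/D_*)^{(p-2)/2}/C)^m\ge8^m$ when $m$ is a large constant times $D_*$.
On the other hand, $\phi(\lambda z)=(1+h)e^{\lambda^2\langle z,z\rangle/2}$ and $R\ge1$, so \eqref{eq:generic} and \eqref{eq:fixed} give $\|\phi(\lambda\,\cdot)_m\|\le(m+1)2^{m/2}\|(1+h)_{\le m}\|$.
Thus $\chi^2_{\le m}\to\infty$. \qed

\subsection{Lower bounds for all tests}

\subsubsection{Overview}

Replacing the summands by Gaussians one at a time requires control of a single spike to accuracy much better than $1/r$.
The tensor PCA conjecture only says that the advantage against one spike does not approach one.
We close this distance by showing that, to any inverse polynomial accuracy, efficient tests see only a bounded-degree part of the one-spike likelihood ratio.
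We then add up the summands with a Taylor expansion in the convolution algebra.

For a polynomial $q$ and $s>0$, define the signed measure $[q]_s=q(-\nabla)\gamma_s$.
Its density with respect to $\gamma_s$ is $w(y/\sqrt s)$, where $w=\W(q(\cdot/\sqrt s))$.
Writing $\|\cdot\|_1$ for total mass, for $s\le1$ we have
\begin{equation}\label{eq:bracket}
[q]_s*[q']_{s'}=[qq']_{s+s'},\qquad \|[q]_s\|_1\le s^{-\deg q/2}\|q\|.
\end{equation}
We allow tests to have outputs in $[-1,1]$, and identify a randomized test with its mean output.
For sequences of signed measures, write $\omega\approx_A\omega'$ if $\int f\,d(\omega-\omega')=O(n^{-A})$ for every time-$T$ test $f$.
The value $T=\infty$ allows all measurable tests.
The one-spike statement we need is:
\begin{equation}\label{eq:one}
\text{for every $A$ and all sufficiently large fixed $D$,}\qquad\T_{n,\theta}\approx_A[\phi(\theta\,\cdot)_{\le D}]_1 .
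\end{equation}

\subsubsection{A resampling inequality}

A test may succeed only on a rare set of spikes.
The next lemma lets us steer a typical longer spike into that set.
It is a reverse hypercontractive inequality, and is tensorized in the manner of Borell~\cite{Bor}.

\begin{lemma}[Resampling]\label{lem:resample}
Let $t\ge2$ and $\eta\in(0,1]$. Let $M$ exceed an absolute constant and satisfy $\eta M^{(t-1)/4}\ge t2^t$.
Let $\hat\nu_1,\dots,\hat\nu_n$ be independent empirical measures of $M$ samples from $\nu$, and put $\mu=\bigotimes_i(\hat\nu_i+\eta\nu)$.
Then every measurable $\mathcal G\subseteq\R^n$ satisfies
$\E[\mu(\mathcal G)^{-1/t}]\le1/\nu^{\otimes n}(\mathcal G)$.
\end{lemma}

\begin{proof}
For a random variable $W\ge0$, write $\|W\|_{-1}=1/\E[1/W]$.
We show that every bounded $y\ge0$ satisfies
\begin{equation}\label{eq:reverse}
\big\|\,\|y\|_{L^t(\mu)}\big\|_{-1}\ge\nu^{\otimes n}(y).
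\end{equation}
The lemma is the case $y=\mathbf 1_{\mathcal G}$.

Let $n=1$ and normalize $\nu(y)=1$. Put
\[
K=M^{1/4},\quad y_0=\min\{y,K\},\quad\tau=\nu(y-y_0),\quad V=\Var_\nu y_0,\quad V'=\min\{V,1\},\quad u=\hat\nu_1(y_0^2)+2\tau .
\]
First, $\mu(y^t)\ge\eta\ge K^{-t}$.
Second, $y^t\ge K^{t-1}(y-y_0)$, and $x\mapsto\min\{x,4\}^{t/2}$ is $t2^{t-3}$-Lipschitz, so
\[
\mu(y^t)\ge\hat\nu_1(y_0^2)^{t/2}+t2^t\tau\ge\min\{u,4\}^{t/2}.
\]
Now $\E u=V+(1-\tau)^2+2\tau\ge1+V$ and $\Var u\le4K^2V/M$.
So $w=u/\E u$ has mean one and variance at most $4K^2V'/M$, and $\min\{u,4\}\ge(1+V')\min\{w,2\}$. Therefore
\[
\sqrt{1+V'}\,\mu(y^t)^{-1/t}\le\min\big\{2K,\min\{w,2\}^{-1/2}\big\}\le1-\tfrac12(w-1)+CK(w-1)^2,
\]
where the last inequality is checked separately on $[0,\frac12]$, $[\frac12,2]$, and $[2,\infty)$.
The right side has mean at most $1+4CM^{-1/4}V'\le\sqrt{1+V'}$. This proves \eqref{eq:reverse} for $n=1$.

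For general $n$, let $y'(x)$ be the $L^t$ norm of $y(\cdot,x)$ under the first $n-1$ factors of $\mu$.
The case $n=1$, applied conditionally on those factors, bounds the left side of \eqref{eq:reverse} below by $\|\int y'(x)\,d\nu(x)\|_{-1}$.
By the reverse Minkowski inequality this is at least $\int\|y'(x)\|_{-1}\,d\nu(x)$, and induction completes the proof.
\end{proof}

\subsubsection{One summand}

\begin{proposition}[Hardness amplification]\label{prop:one}
If tensor PCA is $(T,b)$-hard and $\theta^2\le n^{-p/2-b'}$ for a constant $b'>b$, then \eqref{eq:one} holds.
\end{proposition}

\begin{proof}
Fix $0<\eps<(b'-b)/(3p+4+b)$ with $\eps<1$, and put
\[
M=\lceil n^\eps\rceil,\quad\rho=1/M,\quad\theta_1=M\theta,\quad\theta_2=(4M)^p\theta_1,\quad\theta_3=M\theta_2 .
\]
Then $\theta_3^2\le(Mn)^{-p/2-b}$.
Let $U_\rho g(y)=\E g(\rho y+\sqrt{1-\rho^2}\,G)$.
The random map in this formula preserves $\Q$ and multiplies the signal strength by $\rho$, so signal can always be discarded.
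It therefore suffices to show that a failure of \eqref{eq:one} yields strong detection for $\T_{Mn,\theta_3}$ along infinitely many $n$.

Let $f$ be a time-$T$ test, let $f_{\le D}$ be its Hermite truncation, and put $g=f-f_{\le D}$.
We have $\int f\,d[\phi(\theta\,\cdot)_{\le D}]_1=\E_{\T_{n,\theta}}f_{\le D}$.
So suppose that $|\E_{\T_{n,\theta}}g|\ge n^{-A}$ for infinitely many $n$, and restrict to these $n$.
Below, the exponents $A_1,A_2$ and the constant $t$ depend only on $A,\eps,p$. It is essential that they do not depend on $D$.

\emph{Step 1: a test whose size is far smaller than its power.}
Put $\Gamma=U_\rho g$. Then $\E_\Q\Gamma^2\le\rho^{2D}$ and $|\E_{\T_{n,\theta_1}}\Gamma|\ge n^{-A}$.
By Jensen's inequality, Cauchy--Schwarz, \eqref{eq:fixed}, and hypercontractivity,
\[
\E_{\T_{n,\theta_1}}\Gamma^2\le\E_{\T_{n,\theta}}g^2\le2+2\|\phi(\theta\,\cdot)_{\le2D}\|\,\|f_{\le D}\|_{L^4(\Q)}^2\le C_D .
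\]
An unbiased estimator of $\Gamma(y)$, using two runs of $f$, is
\[
f\big(\rho y+\sqrt{1-\rho^2}\,G\big)-f(G)\sum_{|\alpha|\le D}\rho^{|\alpha|}H_\alpha(G)H_\alpha(y)/\alpha! .
\]
Its second moment is $n^{O_D(1)}$ when $y$ is drawn from $\Q$ or $\T_{n,\theta_1}$.
Averaging polynomially many copies gives $\hat\Gamma$ with mean squared error at most $\rho^{2D}$ under both laws.
By the Markov and Paley--Zygmund inequalities, the test $\varphi=\mathbf 1\{|\hat\Gamma|\ge n^{-A}/2\}$ satisfies
\[
\E_\Q\varphi\le8n^{2A-2\eps D},\qquad\E_{\T_{n,\theta_1}}\varphi\ge n^{-A_1},\qquad A_1=2A+1 .
\]

\emph{Step 2: from rare spikes to typical spikes.}
Let $\mathcal G$ be the set of $v\in[-M,M]^n$ with $\E_G\varphi(\theta_1X(v)+G)\ge n^{-A_1}/2$.
Since $\nu$ has all moments, $\nu^{\otimes n}(\mathcal G)\ge n^{-A_1-1}$.
Put $\zeta=n^{-A_1-2p}$.
Moving $v\in\mathcal G$ by at most $\zeta$ in each coordinate moves $X(v)$ by $o(n^{-A_1})$.
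So the acceptance probability is at least $n^{-A_1}/4$ on the $\ell^\infty$ neighborhood $\mathcal G^\zeta$ of $\mathcal G$.

Consider an instance $Y'=\theta_2X(v')+G'$ in dimension $Mn$, with the coordinates of $v'$ indexed by $[n]\times[M]$.
Independently for each $i\in[n]$, choose $j_i\in[M]$ uniformly, and choose $w_i$ to be $1$ with probability $1-1/n$ and uniform on $[-4M,4M]$ otherwise. Set
\[
Y_I=a_I\,Y'_{\{(i,j_i):\,i\in I\}}+\sqrt{1-a_I^2}\,G_I,\qquad a_I=\prod_{i\in I}\frac{w_i}{4M}.
\]
Then $Y$ is $\theta_1X(v)$ plus independent standard Gaussian noise, where $v_i=w_iv'_{i,j_i}$. A null input gives a null output.
Let $\varphi'(Y')=\varphi(Y)$.

With probability $1-o(1)$, every row of $v'$ has an entry with absolute value in $[\frac12,M]$.
Given such a $v'$, the $v_i$ are independent. Writing $\hat\nu_i$ for the empirical measure of row $i$, and $\eta=\zeta/(4n^4)$,
\[
\Law(v_i\mid v')\ \ge\ \big(1-\tfrac1n\big)\hat\nu_i+\frac{\mathrm{Leb}|_{[-2M,2M]}}{8nM^3}
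\ \ge\ \big(1-\tfrac1n\big)\Big(\hat\nu_i+\eta\,\nu|_{[-M,M]}*\mathrm{Unif}[-\zeta,\zeta]\Big).
\]
Multiplying out, $\Pr[v\in\mathcal G^\zeta\mid v']\ge\frac14\mu(\mathcal G)$, with $\mu$ as in Lemma~\ref{lem:resample}.
That lemma applies with $t=2+4(A_1+2p+4)/\eps$, and Markov's inequality gives $\mu(\mathcal G)\ge n^{-(A_1+2)t}$ with probability at least $1-1/n$.
So, for all $v'$ outside a set of probability $o(1)$,
\begin{equation}\label{eq:typical}
a(v'):=\E_{G'}\varphi'(\theta_2X(v')+G')\ge n^{-A_2},\qquad A_2=(A_1+2)t+A_1+1 .
\end{equation}

\emph{Step 3: from rare noise to typical noise.}
Fix $v'$ satisfying \eqref{eq:typical}, and put $\psi(y)=\varphi'(\theta_2X(v')+y)\in[0,1]$.
The test $U_\rho\varphi'$ accepts the input $\theta_3X(v')+G'$ with probability $U_\rho\psi(G')$.
This has mean $a=a(v')$ and, by hypercontractivity, second moment at most
\[
\|\psi\|_{L^{1+\rho^2}}^2\le a^{2/(1+\rho^2)}\le a^2\exp(2A_2\rho^2\log n)=(1+o(1))a^2 .
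\]
It is therefore at least $n^{-A_2}/2$ with probability $1-o(1)$.
Run $U_\rho\varphi'$ on the input $\lceil n^{A_2+1}\rceil$ times with fresh randomness, and accept if any run does.
This time-$T$ test accepts $\T_{Mn,\theta_3}$ with probability $1-o(1)$.
It accepts the null with probability $O(n^{A_2+1+2A-2\eps D})$, which tends to zero for large $D$. This contradicts $(T,b)$-hardness.
\end{proof}

\subsubsection{Many summands}

\begin{proposition}[Summation]\label{prop:many}
Let $T$ be a time bound or $\infty$. Suppose $c\le c_0<1$, $\sigma=O(1)$, and $R\ge n^{\Omega(1)}$, and that \eqref{eq:one} holds whenever $\theta^2\le2\lambda^2/(1-c_0^2)$.
Then every time-$T$ test with values in $\{0,1\}$ has advantage at most \eqref{eq:profile}, and $\mathbf 1\{S>\sigma/2\}$ attains it.
\end{proposition}

\begin{proof}
Among measures of bounded total mass, the relation $\approx_A$ survives two operations.
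The first is convolution with a law that can be sampled in polynomial time.
The second is convolution with $[q]_s$, where $q$ has bounded degree, $\|q\|=O(1)$, and $s$ is bounded below.
Indeed, this replaces $f$ by $y\mapsto\E[f(y+\sqrt sG)w(G)]$, where $\|w\|_{L^2}=O(1)$.
An average of $n^{2A}$ samples, clipped to $[-\|w\|_{L^2},\|w\|_{L^2}]$, computes this function with bias $O(n^{-A})$, uniformly in $y$.

\emph{Powers of the one-step error.}
Let $\mu_\lambda=\Law(\lambda X)$ and $\Delta=\mu_\lambda-\gamma_{\lambda^2}$.
We claim that for fixed $j\ge1$, $s=s(n)\in[1-c_0^2,1]$, and every time-$T$ test $f$,
\begin{equation}\label{eq:powers}
r^j\int f\,d(\Delta^{*j}*\gamma_s)=\int f\,d[F^j]_s+o(\sigma^j).
\end{equation}
Since $\sigma\ge n^{-O(1)}$, we can choose $A$ with $r^jn^{-A}=o(\sigma^j)$.
For large $D$, let $q=(\phi(\lambda z)-e^{\lambda^2\langle z,z\rangle/2})_{\le D}$.
Rescaling \eqref{eq:one} with $\theta=\lambda\sqrt{2/s}$, and bounding the tail of the Gaussian series by \eqref{eq:fixed}, gives $\Delta*\gamma_{s/2}\approx_A[q]_{s/2}$.
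Now telescope:
\[
\Delta^{*j}*\gamma_s-[q^j]_s=\sum_{i=0}^{j-1}\Delta^{*i}*\big(\Delta*\gamma_{s/2}-[q]_{s/2}\big)*[q^{j-i-1}]_{s/2}\approx_A0 .
\]
The series $q$ agrees with $h$ through degree four, so \eqref{eq:fixed} and \eqref{eq:sigma} give $\|rq-F\|\lesssim rR^{-5/2}=o(\sigma)$.
By \eqref{eq:generic}, $\|(rq)^j-F^j\|=o(\sigma^j)$, and \eqref{eq:powers} follows from \eqref{eq:bracket}.

\emph{Taylor expansion.}
Fix $k\ge2$. For commuting $x$ and $y$,
\[
x^r=\sum_{j<k}\binom rj(x-y)^jy^{r-j}+(x-y)^k\sum_{i=0}^{r-k}\binom{r-i-1}{k-1}x^iy^{r-k-i},
\]
and the coefficients in the last sum add up to $\binom rk$.
Take $x=\mu_\lambda$ and $y=\gamma_{\lambda^2}$, and convolve with $\gamma_{1-c^2}$. This gives
\[
\P-\Q=\sum_{j=1}^{k-1}\binom rj\Delta^{*j}*\gamma_{1-j\lambda^2}+\binom rk\Delta^{*k}*\gamma_{1-c^2}*\pi,
\]
where $\pi$ is a law that can be sampled in polynomial time, and terms with a zero binomial coefficient are absent.
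By \eqref{eq:powers}, \eqref{eq:bracket}, and Lemma~\ref{lem:wick}, the last term contributes at most $(1+o(1))(C\sigma)^k/\sqrt{k!}$ to $\E_\P f-\E_\Q f$, with $C=(1-c_0^2)^{-2}$.

In the other terms we make two replacements.
First, $[F^j]_{1-j\lambda^2}$ can be replaced by $[F^j]_1$ at cost $o(\sigma^j)$: factor out $[F^j]_{1/2}$ and use $\|\gamma_{1/2-j\lambda^2}-\gamma_{1/2}\|_1=O(1/R)$.
Second, $(r)_j/r^j$ can be replaced by one. This is exact for $j=1$, and for $j\ge2$ it costs $O(\sigma^2/r)$, which is $o(\sigma)$ by \eqref{eq:sigma}.
With Lemma~\ref{lem:wick}, we obtain
\[
\frac{\E_\P f-\E_\Q f}\sigma=\E_\Q[f\,\Lambda_k(S)]+O(\eps_k)+o(1),\qquad
\Lambda_k(x)=\sum_{j=1}^{k-1}\frac{\sigma^{j-1}}{j!}H_j(x),
\]
where $\eps_k\to0$ as $k\to\infty$, uniformly in $n$ and $f$.

\emph{Optimizing the test.}
Pass to a subsequence on which $\sigma\to\bar\sigma$.
As $n\to\infty$ and then $k\to\infty$, $\Lambda_k$ converges in $L^2(\mathcal N(0,1))$ to $\Lambda(x)=(e^{\bar\sigma x-\bar\sigma^2/2}-1)/\bar\sigma$, read as $x$ if $\bar\sigma=0$.
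This function is positive exactly for $x>\bar\sigma/2$.
For $g\sim\mathcal N(0,1)$, $\E\Lambda(g)_+$ is the limit of $(2\Phi(\sigma/2)-1)/\sigma$, which is positive.
For $0\le f\le1$ we have $\E_\Q[f\Lambda_k(S)]\le\E_\Q\Lambda_k(S)_+$, and $S$ is asymptotically Gaussian with all moments.
Hence $\limsup(\E_\P f-\E_\Q f)/\sigma\le\E\Lambda(g)_+$, and the ratio converges to this value for $f=\mathbf 1\{S>\sigma/2\}$.
Applying the bound to $1-f$ as well completes the proof.
\end{proof}

\subsubsection{Efficient tests: Proof of Theorem~\ref{thm:main}}

If $\theta^2\le2\lambda^2/(1-c_0^2)$, then $\theta^2\le n^{-p/2-(b+b')/2}$ for large $n$.
Apply Propositions~\ref{prop:one} and~\ref{prop:many}. \qed

\subsubsection{Arbitrary tests: Proof of Theorem~\ref{thm:tv}}

By Proposition~\ref{prop:many}, it suffices to prove \eqref{eq:one} for $T=\infty$ and $\theta^2\le\eps_0n^{1-p}$.
Let $\iota=\mathbf 1\{|v|^2\le2n\}$, which vanishes with probability $e^{-\Omega(n)}$.
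The part of $\T_{n,\theta}$ with $\iota=1$ has density $\W\tilde\phi$ with respect to $\Q$, where $\tilde\phi(z)=\E[\iota\,e^{\theta\langle z,X\rangle}]$.
Lemma~\ref{lem:moments} for $m\le n$, and the bound $|\langle X,X'\rangle|\le(2n)^p$ on $\{\iota=\iota'=1\}$ for $m>n$, give
\[
\|\tilde\phi_m\|^2=\frac{\theta^{2m}}{m!}\E[\iota\iota'\langle X,X'\rangle^m]
\le\big(C\theta^2n^{p/2}\min\{m,n\}^{p/2-1}\big)^m\le\big(C\eps_0\min\{m/n,1\}^{1/2}\big)^m .
\]
If $C\eps_0\le1/4$, the sum over $m>D$ is at most $\sum_m4^{-m}(m/n)^{D/2}=O_D(n^{-D/2})$.
For $m\le D$, $\|\tilde\phi_m-\phi(\theta\,\cdot)_m\|\le\E[(1-\iota)|X|^m]=e^{-\Omega(n)}$.
Thus $\|\T_{n,\theta}-[\phi(\theta\,\cdot)_{\le D}]_1\|_1=O_D(n^{-D/4})$. \qed

\subsection{Converses: Proof of Proposition~\ref{prop:converse}}

For the first part, fix $b>0$, and take $r=1$ and $c^2/(1-c^2)=\theta^2=n^{-p/2-b}$.
Then $R\ge n^b$, and $\sigma\to0$ by \eqref{eq:sigma}.
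Dividing $Y$ by $\sqrt{1-c^2}$ maps $\P$ to $\T_{n,\theta}$, and moves $\Q$ by $O(c^2\sqrt N)=o(1)$ in total variation.
So every polynomial-time test for tensor PCA has vanishing advantage.

For the second part, plant a spike of our own.
Draw $v^{(0)}\sim\nu^{\otimes n}$, run the algorithm on $Y+\lambda X(v^{(0)})$, and declare the null if $|\langle\hat v,v^{(0)}\rangle|\ge\eps\sqrt n$.
Under $\Q$ this happens with probability $1-o(1)$, by assumption.
Under $\P$, the vectors $v^{(0)},\dots,v^{(r)}$ are exchangeable given $\hat v$.
Since $\nu$ has all moments and $r\le n^{O(1)}$, with probability $1-o(1)$ they all have squared norm at most $2n$ and pairwise inner products at most $n^{2/3}$ in absolute value.
Then fewer than $\lceil3/\eps^2\rceil$ of them can satisfy $|\langle\hat v,v^{(a)}\rangle|\ge\eps\sqrt n$, as otherwise the Gram matrix of that many would have an eigenvalue of at least $3n$.
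So the null is declared with probability $O(1/(\eps^2r))+o(1)=o(1)$. \qed

\end{document}
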